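\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\bydef}{\stackrel{\rm def}{=}}
\newcommand{\mI}{{\mathcal I}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}

\begin{document}

\title{Closed queueing networks under congestion:\\
an elementary proof of non-bottleneck independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider closed multi-class product-form queueing networks whose population
grows with fixed proportions on each route. Anselmi, D'Auria and Walton showed
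that the non-bottleneck queues become independent and geometric, as in an open
network fed at the proportionally fair rates. Their proof builds on a limit for
the throughputs that Walton obtained from large deviations and convex duality.
We give a short proof of the whole result, including the throughput limit, from
the product form alone. First, the inequality $\log x\le x-1$ shows that at every
population the throughputs solve the proportionally fair optimization problem up
to an additive constant. Then, one comparison of coefficients turns this into the
limit of the queue lengths. Convergence of all moments, and an error of order one
over the square root of the population, follow in a few lines.
\end{abstract}

\section{Introduction}

Closed queueing networks describe systems in which a fixed set of jobs competes
for shared resources, such as a computer system with a limited number of threads
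or a communication network under window flow control. For the networks of Baskett
et al.\ \cite{BCMP} and Kelly \cite{Kelly79}, the stationary distribution is known
up to a normalizing constant. This constant couples all the queues and is
expensive to compute when there are many customers, so it is natural to ask what
the distribution looks like in the large-population limit.

With a single class of customers, the answer goes back to Gordon and Newell
\cite{GN}: the slowest stations absorb almost everybody and act as a source for
the others. With several classes, the set of saturated queues, or
\emph{bottlenecks}, depends on the population mix. Pittel \cite{Pittel} studied
the large deviations of the stationary distribution and found the limit of the
remaining queues under an assumption of a unique mode. Balbo and Serazzi \cite{BS}
gave numerical support for a conjecture covering multiple bottlenecks. Walton
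\cite[Theorem~7.2]{Walton09} proved that the throughputs tend to the
proportionally fair allocation of Kelly \cite{Kelly97}. Finally, Anselmi, D'Auria
and Walton \cite[Theorem~1]{ADW} proved in general that the non-bottleneck queues
converge in distribution to an open product-form network. This last theorem is the
subject of the present paper.

The only proof of it that we know has two layers. The first is Walton's throughput
limit, which rests on a large deviation principle, the contraction principle,
convex duality and the concentration of the state on a set of entropy minimizers.
The second layer, in \cite{ADW}, introduces a reduced network of bottlenecks,
identifies its limiting throughputs, passes to a state description that records
the position of every customer, and applies inclusion--exclusion. Other
approaches give different information. Massouli\'e \cite{Massoulie} identifies
the limit of the related balanced fair allocation, provided that the limit exists.
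Casale \cite{Casale} expands the normalizing constant by Laplace's method, after
adding customers that make every queue grow.

\subsection{Our contribution.}

We replace both layers by two statements that hold at every finite population.

The first, Proposition~\ref{prop:gap}, says that the throughput vector is feasible
for the proportionally fair problem and misses the optimal value by at most a
constant that depends only on the lengths of the routes. As the objective scales
with the population, the throughputs must converge to the optimizer. The proof
averages an elementary inequality under the stationary distribution. It needs no
asymptotics of the normalizing constant and no information on where the bulk of
the customers sits, which is why ties among bottlenecks cause no difficulty. We
have not found this multi-class bound in the literature.

The second, Proposition~\ref{prop:poly}, starts from the fact that the probability
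of a state in the open network is a polynomial in the arrival rates. The
probability of the same state in the closed network is obtained by replacing each
monomial with a ratio of normalizing constants, that is, with a product of
throughputs.

Together these give \cite[Theorem~1]{ADW} with no extra assumption. We also
recover the convergence of mean queue lengths \cite[Theorem~2]{ADW} and extend it
to all moments. The only queueing result that we use without proof is the product
form itself. The fluid-limit theorems of \cite{ADW} concern transient behavior and
are not discussed here.

Several ingredients are classical. Lemma~\ref{lem:remove} is the identity behind
the arrival theorem of Lavenberg and Reiser \cite{LR} and Sevcik and Mitrani
\cite{SM}; for its use in computing throughputs, see Walton
\cite[Corollary~2.3 and Lemma~4.1]{Walton09}. The inequality that we average is
related to weak duality between the entropy function of \cite{Pittel,Walton09} and
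proportional fairness. For a single route, Proposition~\ref{prop:gap} follows from
the balanced job bound of Zahorjan et al.\ \cite{ZSEG}. The generating function in
Proposition~\ref{prop:poly} is that of Reiser and Kobayashi \cite{RK}, and the case
of empty queues in that proposition is the inclusion--exclusion formula of
\cite{ADW}. The idea of obtaining moments from a modified network is also in
\cite{ADW}, where a queue is duplicated; we slow queues down instead.

\subsection{Organization.}

Section~\ref{sec:model} defines the closed network, its bottlenecks and the
limiting open network. Section~\ref{sec:results} states the two theorems, and
Section~\ref{sec:proofs} proves them. Appendix~\ref{app:zero} treats routes that
carry a vanishing fraction of the population.

\section{The closed queueing network model.}\label{sec:model}

The model is that of \cite{ADW}. There is a finite set $\mJ$ of processor-sharing
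queues, each of unit capacity, and a set $\mI$ of $I$ routes. Route $i$ is a cycle
through $k_i\ge1$ distinct queues, and we write $j\in i$ when it visits queue $j$.
There, a route-$i$ customer needs an exponential amount of service with mean
$1/\mu_{ji}\in(0,\infty)$. The population is a vector $N\in\bZ_+^I$, with $N_i$
customers on route $i$. For a non-negative vector, $|\cdot|$ is the sum of its
entries. We write $z^\alpha=\prod_i z_i^{\alpha_i}$, with $0^0=1$.

\subsection{Stationary distribution.}

A state $m=(m_{ji}: i\in\mI,\ j\in i)$ lists the number of customers of each route
at each queue, and $m_j=\sum_{i\ni j}m_{ji}$ is the length of queue $j$. The states
with population $N$ form the set
$\mS(N)=\{m:\sum_{j\in i}m_{ji}=N_i \text{ for all } i\}$. Define
\begin{equation}\label{eq:weights}
w_j(m)\bydef m_j!\prod_{i\ni j}\frac{\mu_{ji}^{-m_{ji}}}{m_{ji}!},\qquad
w(m)\bydef\prod_{j\in\mJ}w_j(m),\qquad
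B(N)\bydef\sum_{m\in\mS(N)}w(m),
\end{equation}
and set $B(N)=0$ if $N$ has a negative entry. By Baskett et al.\ \cite{BCMP} and
Kelly \cite{Kelly79}, the stationary distribution is
\begin{equation}\label{eq:pi}
\pi(m|N)=w(m)/B(N),\qquad m\in\mS(N).
\end{equation}
We write $M$ for a random state, and $\bP_N$ and $\bE_N$ for probability and
expectation when $M$ has this law. Our proofs use only \eqref{eq:pi}, so the limits
of queue lengths below also hold for the other service disciplines that lead to it.

\subsection{Throughputs and bottlenecks.}

In state $m$, route-$i$ customers leave queue $j$ at rate
\[
r_{ji}(m)\bydef\mu_{ji}\,m_{ji}/m_j ,
\]
read as $0$ if $m_{ji}=0$. The \emph{throughput} of route $i$ is
$\Lambda_i(N)\bydef\bE_N\,r_{ji}(M)$, where $j$ is any queue on the route;
Lemma~\ref{lem:remove} confirms that the choice does not matter. Rates
$z=(z_i:i\in\mI)$ put the load
\[
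\rho_j(z)\bydef\sum_{i\ni j}z_i/\mu_{ji}
\]
on queue $j$. The feasible rates form the compact convex set
\[
\mC\bydef\{z\in\bR_+^I:\rho_j(z)\le1\text{ for all }j\in\mJ\}.
\]

We study populations $N^c\in\bZ_+^I$ such that $N^c/c\to n$ as $c\to\infty$. This
includes the sequences $N^c=cn+u_c$, with $u_c$ bounded, that are used in
\cite{ADW}.

\begin{definition}
A queue $j$ is a \emph{bottleneck} if its utilization $\rho_j(\Lambda(N^c))$ tends
to $1$. The other queues are \emph{non-bottlenecks}, and they form the set
$\mJ^\circ$.
\end{definition}

\subsection{Non-bottleneck queues and the open network.}

Let $m^\circ=(m_{ji}:j\in\mJ^\circ,\ i\ni j)$ be the part of a state that lies in
the non-bottlenecks, and let $\pi^\circ(m^\circ|N)\bydef\bP_N(M^\circ=m^\circ)$. We
compare this distribution with
\begin{equation}\label{eq:open}
\pi^\circ_z(m^\circ)\bydef\prod_{j\in\mJ^\circ}
\Big[\big(1-\rho_j(z)\big)\,w_j(m^\circ)\prod_{i\ni j}z_i^{m_{ji}}\Big].
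\end{equation}
When $z\ge0$ and $\rho_j(z)<1$ for all $j\in\mJ^\circ$, this is the stationary law
of the open network on $\mJ^\circ$ with Poisson arrivals of rate $z_i$ on route
$i$. Under it the queues are independent, and queue $j$ has length $\ell$ with
probability $(1-\rho_j(z))\rho_j(z)^\ell$.

\section{Results on closed queueing networks.}\label{sec:results}

Fix $n\in\bR_+^I$ with positive entries and a sequence with $N^c/c\to n$. The
\emph{proportionally fair} allocation $\Lambda^*=\Lambda^*(n)$ is the solution of
\begin{equation}\label{eq:PF}
\text{maximize}\quad\sum_{i\in\mI}n_i\log z_i\qquad\text{over}\quad z\in\mC .
\end{equation}
It has positive entries, and it is unique because the objective is strictly
concave.

\subsection{Independence of non-bottleneck queues.}

\begin{theorem}\label{thm:main}
As $c\to\infty$, we have $\Lambda(N^c)\to\Lambda^*$, and therefore
$\mJ^\circ=\{j:\rho_j(\Lambda^*)<1\}$. Moreover, for every $m^\circ$,
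\[
\pi^\circ(m^\circ|N^c)\xrightarrow[c\to\infty]{}\pi^\circ_{\Lambda^*}(m^\circ).
\]
\end{theorem}

\subsection{Convergence of moments.}

\begin{theorem}\label{thm:moments}
For every polynomial $f$, the expectation $\bE_{N^c}f(M^\circ)$ converges to the
expectation of $f$ under $\pi^\circ_{\Lambda^*}$. In particular, the mean number of
customers of each route at each non-bottleneck converges to its value in the open
network.
\end{theorem}

Both theorems remain true if some $n_i$ vanish, as long as \eqref{eq:PF} still has
a unique solution; see Appendix~\ref{app:zero}.

\section{Proofs of main results.}\label{sec:proofs}

\subsection{Analysis of throughputs.}

Let $e_i$ be the $i$th unit vector, and let $e_{ji}$ be the state with a single
customer, on route $i$ and at queue $j$.

\begin{lemma}\label{lem:remove}
For every $N\in\bZ_+^I$, we have $\Lambda(N)\in\mC$ and, for every route $i$,
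\begin{align}
\Lambda_i(N)&=B(N-e_i)/B(N),\label{eq:ratio}\\
\sum_{j\in i}\bE_N\big[M_{ji}\,r_{ji}(M)\big]&=(N_i+k_i-1)\,\Lambda_i(N).
\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
If $N_i=0$, all sides of \eqref{eq:ratio} and \eqref{eq:second} vanish. Let $N_i>0$
and $j\in i$. By \eqref{eq:weights}, $r_{ji}(m)\,w(m)=w(m-e_{ji})$ whenever
$m_{ji}>0$. Substituting $m'=m-e_{ji}$ gives, for any function $g$,
\[
\bE_N\big[g(M)\,r_{ji}(M)\big]
=\frac1{B(N)}\sum_{m'\in\mS(N-e_i)}g(m'+e_{ji})\,w(m').
\]
Taking $g=1$ proves \eqref{eq:ratio}, whichever $j\in i$ is used. Taking
$g(m)=m_{ji}$ and summing over $j\in i$ proves \eqref{eq:second}, because
$\sum_{j\in i}(m'_{ji}+1)=N_i-1+k_i$. Finally,
$\rho_j(\Lambda(N))=\bE_N\sum_{i\ni j}r_{ji}(M)/\mu_{ji}=\bP_N(M_j>0)\le1$.
\end{proof}

The next bound is the heart of the proof.

\begin{proposition}\label{prop:gap}
Let $K\bydef\sum_{i\in\mI}(k_i-1)$. For every $N\in\bZ_+^I$ and every $z\in\mC$
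with positive entries,
\begin{equation}\label{eq:gap}
\sum_{i:N_i>0}N_i\log\frac{z_i}{\Lambda_i(N)}\le K .
\end{equation}
\end{proposition}

\begin{proof}
Here $i$ ranges over the routes with $N_i>0$, for which
$\Lambda_i=\Lambda_i(N)$ is positive. Fix $m\in\mS(N)$. If $m_{ji}>0$, two
applications of $\log x\le x-1$ give
\[
\log\frac{z_i}{\Lambda_i}
=\log\frac{z_i}{r_{ji}(m)}+\log\frac{r_{ji}(m)}{\Lambda_i}
\le\frac{z_i}{r_{ji}(m)}+\frac{r_{ji}(m)}{\Lambda_i}-2 .
\]
Multiplying by $m_{ji}$ and using $m_{ji}/r_{ji}(m)=m_j/\mu_{ji}$, we obtain
\[
m_{ji}\log\frac{z_i}{\Lambda_i}
\le m_j\,\frac{z_i}{\mu_{ji}}+\frac{m_{ji}\,r_{ji}(m)}{\Lambda_i}-2m_{ji},
\]
which is also true when $m_{ji}=0$. Now sum over $i$ and $j\in i$, and average over
$m$ with respect to $\pi(\cdot|N)$. The left side becomes the left side of
\eqref{eq:gap}. On the right, the first term contributes at most
$\bE_N\sum_jM_j\rho_j(z)\le|N|$. By \eqref{eq:second}, the second contributes
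$\sum_i(N_i+k_i-1)\le|N|+K$. The third contributes $-2|N|$. The total is at
most $K$.
\end{proof}

\subsection{Analysis of non-bottleneck queues.}

For fixed $m^\circ$, the expression \eqref{eq:open} is a polynomial in $z$. We
write it as a finite sum $\pi^\circ_z(m^\circ)=\sum_\alpha p_\alpha z^\alpha$ over
$\alpha\in\bZ_+^I$.

\begin{proposition}\label{prop:poly}
For every $N\in\bZ_+^I$,
\begin{equation}\label{eq:poly}
\pi^\circ(m^\circ|N)=\sum_\alpha p_\alpha\,\frac{B(N-\alpha)}{B(N)} .
\end{equation}
\end{proposition}

\begin{proof}
We work with formal power series in $z$. For $m\in\mS(N)$, the term $w(m)z^N$ is
the product over $j$ of $w_j(m)\prod_{i\ni j}z_i^{m_{ji}}$. By the multinomial
theorem, the sum of the $j$th factor over all contents of queue $j$ is
$\sum_{\ell\ge0}\rho_j(z)^\ell=(1-\rho_j(z))^{-1}$. Summing over all states thus
gives $\sum_NB(N)z^N=\prod_{j\in\mJ}(1-\rho_j(z))^{-1}$. Summing only over the
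states whose non-bottleneck part is $m^\circ$ gives
\[
\sum_NB(N)\,\pi^\circ(m^\circ|N)\,z^N
=\prod_{j\in\mJ^\circ}\Big[w_j(m^\circ)\prod_{i\ni j}z_i^{m_{ji}}\Big]
\prod_{j\notin\mJ^\circ}\frac1{1-\rho_j(z)}
=\pi^\circ_z(m^\circ)\sum_NB(N)z^N .
\]
Equating the coefficients of $z^N$ yields \eqref{eq:poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The vectors $\Lambda(N^c)$ lie in the compact set $\mC$. Let $\lambda$ be the limit
of a subsequence. Apply \eqref{eq:gap} with $N=N^c$ and $z=\Lambda^*$, divide by
$c$, and pass to the limit along the subsequence. With $\log0=-\infty$, this gives
\[
\sum_{i\in\mI}n_i\log\lambda_i\ge\sum_{i\in\mI}n_i\log\Lambda_i^* .
\]
So $\lambda$ solves \eqref{eq:PF}, and $\lambda=\Lambda^*$. Hence
$\Lambda(N^c)\to\Lambda^*$, which also identifies $\mJ^\circ$.

The same limit holds along $N^c-\alpha'$ for any fixed $\alpha'$, since
$(N^c-\alpha')/c\to n$. Fix $\alpha\in\bZ_+^I$ and remove its customers one at a
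time. For large $c$, \eqref{eq:ratio} expresses $B(N^c-\alpha)/B(N^c)$ as a
telescoping product of $|\alpha|$ throughputs $\Lambda_i(N^c-\alpha')$, of which
$\alpha_i$ belong to route $i$. Therefore
\begin{equation}\label{eq:ratiolimit}
B(N^c-\alpha)/B(N^c)\xrightarrow[c\to\infty]{}(\Lambda^*)^\alpha .
\end{equation}
The sum in \eqref{eq:poly} is finite, so $\pi^\circ(m^\circ|N^c)$ tends to
$\sum_\alpha p_\alpha(\Lambda^*)^\alpha=\pi^\circ_{\Lambda^*}(m^\circ)$.
\end{proof}

\begin{remark}[Rate of convergence]
Suppose that $N^c-cn$ is bounded, and put $t_i=\Lambda_i(N^c)/\Lambda_i^*$, so that
$t_i\to1$. Then \eqref{eq:gap} gives $-c\sum_in_i\log t_i\le K+o(1)$. The
derivative of the objective in \eqref{eq:PF} at $\Lambda^*$, in the direction of
the feasible point $\Lambda(N^c)$, is $\sum_in_i(t_i-1)\le0$. Hence
\[
c\sum_{i\in\mI}n_i\,(t_i-1-\log t_i)\le K+o(1),
\]
and so $t_i-1=O(c^{-1/2})$. The same is true along each $N^c-\alpha'$. By
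\eqref{eq:poly}, for each fixed $m^\circ$,
\[
\pi^\circ(m^\circ|N^c)=\pi^\circ_{\Lambda^*}(m^\circ)+O(c^{-1/2}).
\]
\end{remark}

\subsection{Proof of convergence of moments.}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Choose $\theta>1$ with $\theta\rho_j(\Lambda^*)<1$ for all $j\in\mJ^\circ$. Form a
second network, marked by a tilde, by dividing $\mu_{ji}$ by $\theta$ at every
$j\in\mJ^\circ$. Its feasible set lies inside $\mC$ and contains $\Lambda^*$, so
its proportionally fair allocation is again $\Lambda^*$. By
Theorem~\ref{thm:main}, its non-bottlenecks are again $\mJ^\circ$.

The new weights are $\tilde w(m)=\theta^{|m^\circ|}w(m)$. Summing them over
$\mS(N)$, and then only over the states with $m^\circ=0$, gives
\[
\tilde B(N)=B(N)\,\bE_N\theta^{|M^\circ|},\qquad
\tilde B(N)\,\tilde\pi^\circ(0|N)=B(N)\,\pi^\circ(0|N).
\]
Apply Theorem~\ref{thm:main} to both networks. For large $c$ we have
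$\tilde\pi^\circ(0|N^c)>0$, and
\[
\bE_{N^c}\theta^{|M^\circ|}=\frac{\pi^\circ(0|N^c)}{\tilde\pi^\circ(0|N^c)}
\xrightarrow[c\to\infty]{}
\prod_{j\in\mJ^\circ}\frac{1-\rho_j(\Lambda^*)}{1-\theta\rho_j(\Lambda^*)}<\infty .
\]
Thus $f(M^\circ)$ is uniformly integrable along the sequence for every polynomial
$f$. Since $M^\circ$ converges in distribution by Theorem~\ref{thm:main}, the
expectations converge.
\end{proof}

\appendix

\section{Routes with a vanishing share of the population.}\label{app:zero}

Suppose that some $n_i$ are zero. Omit the corresponding terms from the objective
in \eqref{eq:PF}, and assume that the solution $\Lambda^*$ is still unique, as the
statements of the theorems require. Then $\Lambda_i^*=0$ whenever $n_i=0$, since
lowering such an entry preserves both feasibility and the objective value. Let
$\bar\mu$ be the largest $\mu_{ji}$, which bounds every entry of every point of
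$\mC$. Two steps in the proof of Theorem~\ref{thm:main} need adjusting.

For the throughput limit, apply \eqref{eq:gap} with any $z\in\mC$ that has positive
entries. A term with $n_i=0$ is at least $N_i^c\log(z_i/\bar\mu)=o(c)$. So every
subsequential limit $\lambda$ of $\Lambda(N^c)$ satisfies
\[
\sum_{i:n_i>0}n_i\log\lambda_i\ge\sum_{i:n_i>0}n_i\log z_i .
\]
Letting $z\to\Lambda^*$ shows that $\lambda=\Lambda^*$.

For \eqref{eq:ratiolimit}, the telescoping argument is unchanged if $\alpha_i=0$
whenever $n_i=0$. Otherwise, pick $i$ with $\alpha_i>0=n_i$.
Lemma~\ref{lem:remove} gives $B(N-e_l)\le\bar\mu B(N)$ for every route $l$ and
every $N\in\bZ_+^I$, and both sides vanish for the other $N\in\bZ^I$. Removing a
route-$i$ customer first, we get
\[
0\le\frac{B(N^c-\alpha)}{B(N^c)}\le\bar\mu^{|\alpha|-1}\Lambda_i(N^c)
\xrightarrow[c\to\infty]{}0=(\Lambda^*)^\alpha .
\]
The rest of the proof of Theorem~\ref{thm:main}, and the proof of
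Theorem~\ref{thm:moments}, apply as written.

\begin{thebibliography}{99}

\bibitem{ADW} J.~Anselmi, B.~D'Auria and N.~Walton. Closed queueing networks under
congestion: nonbottleneck independence and bottleneck convergence. \emph{Math.
Oper. Res.}, 38(3):469--491, 2013. Theorem numbers refer to arXiv:1207.0382.

\bibitem{BS} G.~Balbo and G.~Serazzi. Asymptotic analysis of multiclass closed
queueing networks: multiple bottlenecks. \emph{Perform. Eval.}, 30(3):115--152,
1997.

\bibitem{BCMP} F.~Baskett, K.~M. Chandy, R.~R. Muntz and F.~G. Palacios. Open,
closed, and mixed networks of queues with different classes of customers.
\emph{J. ACM}, 22(2):248--260, 1975.

\bibitem{Casale} G.~Casale. Accelerating performance inference over closed systems
by asymptotic methods. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 1(1), 2017.
Post-proceedings version: arXiv:2608.19682.

\bibitem{GN} W.~J. Gordon and G.~F. Newell. Closed queuing systems with exponential
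servers. \emph{Oper. Res.}, 15(2):254--265, 1967.

\bibitem{Kelly79} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley,
1979.

\bibitem{Kelly97} F.~P. Kelly. Charging and rate control for elastic traffic.
\emph{Eur. Trans. Telecommun.}, 8(1):33--37, 1997.

\bibitem{LR} S.~S. Lavenberg and M.~Reiser. Stationary state probabilities at
arrival instants for closed queueing networks with multiple types of customers.
\emph{J. Appl. Probab.}, 17(4):1048--1061, 1980.

\bibitem{Massoulie} L.~Massouli\'e. Structural properties of proportional fairness:
stability and insensitivity. \emph{Ann. Appl. Probab.}, 17(3):809--839, 2007.

\bibitem{Pittel} B.~Pittel. Closed exponential networks of queues with saturation:
the Jackson-type stationary distribution and its asymptotic analysis. \emph{Math.
Oper. Res.}, 4(4):357--378, 1979.

\bibitem{RK} M.~Reiser and H.~Kobayashi. Queuing networks with multiple closed
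chains: theory and computational algorithms. \emph{IBM J. Res. Dev.},
19(3):283--294, 1975.

\bibitem{SM} K.~C. Sevcik and I.~Mitrani. The distribution of queuing network
states at input and output instants. \emph{J. ACM}, 28(2):358--371, 1981.

\bibitem{Walton09} N.~S. Walton. Proportional fairness and its relationship with
multi-class queueing networks. \emph{Ann. Appl. Probab.}, 19(6):2301--2333, 2009.

\bibitem{ZSEG} J.~Zahorjan, K.~C. Sevcik, D.~L. Eager and B.~Galler. Balanced job
bound analysis of queueing networks. \emph{Commun. ACM}, 25(2):134--141, 1982.

\end{thebibliography}

\end{document}
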